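# A short proof of existence and local uniqueness of deep-water solitary waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowan and Wan proved that two-dimensional gravity water waves of infinite depth and nonzero constant vorticity admit solitary waves close to a rescaled Benjamin–Ono soliton. We give a short, self-contained proof. Bernoulli's law is a polynomial equation for the profile, a Wronskian determines the kernel of its linearization, and one application of the implicit function theorem gives existence, symmetry and uniqueness together. Uniqueness holds without any symmetry assumption.

## 1. The theorem

Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. Put $|D|=\partial H$, and let $\mathbf P=\frac12(1-iH)$ be the projection onto negative frequencies. A function $f\in L^2(\mathbb R)$ is called *holomorphic* if $\mathbf Pf=f$. Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of the Sobolev space $H^2(\mathbb R)$.

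Fix gravity $g>0$ and vorticity $\gamma\ne0$. In holomorphic coordinates, with $z=1+W_\alpha$, the water wave equations are [IT], [RW, (1.1)]

$$
W_t+z\underline F+\tfrac{i\gamma}2W=0,\qquad
\underline F:=\mathbf P\Big[\frac{Q_\alpha-\bar Q_\alpha}{|z|^2}-\frac{i\gamma}2\Big(\frac W{\bar z}+\frac{\bar W}{z}\Big)\Big],
\tag{1}
$$

$$
Q_t-igW+\underline FQ_\alpha+i\gamma Q+\mathbf P\Big[\frac{|Q_\alpha|^2}{|z|^2}-\frac{i\gamma}2\Big(\frac{W\bar Q_\alpha}{\bar z}-\frac{\bar WQ_\alpha}{z}\Big)\Big]=0.
\tag{2}
$$

An *$H^2$ solitary wave with velocity $c$* is a pair of holomorphic functions $W,Q\in H^2$, with $1+W'$ nowhere zero, such that $(W,Q)(\alpha+ct)$ solves (1)–(2).

When $g+c\gamma<0$, we define $\varepsilon>0$ and the rescaled *profile* $\varphi$ by

$$
g+c\gamma=-\varepsilon g,\qquad
\operatorname{Im}W(\alpha)=\frac{\varepsilon c^2}{g}\,\varphi\Big(\frac{\varepsilon g\alpha}{c^2}\Big).
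\tag{3}
$$

The Benjamin–Ono soliton is $\rho(x)=4/(1+x^2)$.

**Theorem.** *There are absolute constants $\varepsilon_1,\delta,C>0$ such that the following holds whenever $-g\varepsilon_1<g+c\gamma<0$.*

1. *There is a nontrivial $H^2$ solitary wave with velocity $c$ whose profile $\varphi_\varepsilon$ satisfies $\|\varphi_\varepsilon-\rho\|\le C\varepsilon<\delta$. The functions $\operatorname{Im}W$, $\operatorname{Im}Q$ are even, and $\operatorname{Re}W$, $\operatorname{Re}Q$ are odd.*
2. *Every $H^2$ solitary wave with velocity $c$ whose profile satisfies $\|\varphi-\rho(\cdot-s)\|<\delta$ for some $s\in\mathbb R$ is a translate of this wave.*

This is the main theorem of Rowan and Wan [RW, Theorem 1.2], with the meaning of uniqueness made explicit. Their profile is $(1+\varepsilon)^2$ times ours, which affects only the constants.

### Previous work

Shrira [Sh] derived the Benjamin–Ono equation as a model for these waves, and Ifrim, Rowan, Tataru and Wan [IRTW] justified the approximation. Dosaev, Shishina and Troitskaya [DST] studied the solitary waves numerically.

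The only existence proof I know is that of [RW, §§2 and 4]. It has three parts.

- It derives a Babenko equation from the energy and momentum, using a variational principle of Benjamin and Olver.
- It quotes the full spectrum of $L=1+|D|-\rho$ from Bennett et al. [BBSSB] and Kenig and Martel [KM].
- It runs a contraction argument with term-by-term estimates, first in the even part of $H^2$ and then in a weighted space. This gives uniqueness among even profiles.

### What is new

The contribution is a proof that replaces each of these three parts by something more elementary.

- **No Babenko equation or variational principle is needed.** Taking one imaginary part and one real part shows that the travelling wave system is equivalent to Bernoulli's law, which is already polynomial (§2).
- **No spectral result is quoted.** We need only $\ker L$, and find it in a few lines (§3).
- **No term-by-term estimates, weights or parity restrictions are needed.** Adding a rank-one term makes the equation uniquely solvable in a fixed ball of $H^2$. Evenness and uniqueness among all nearby profiles both follow (§4).

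The individual devices have precedents. Bernoulli's law in the form (5) below is known; see [CV], [DH] and [DST, (18)]. The statement of Lemma 2 is due to [BBSSB], and studying $L$ on the Fourier side is an established idea [Al]. The rank-one term is E. Schmidt's classical device from bifurcation theory. Applying the implicit function theorem after a long-wave scaling is also standard; see for example [SW].

The proof uses only textbook facts: basic Fourier analysis and linear ODE theory, the Sobolev and Rellich theorems, the Fredholm alternative, and the implicit function theorem. It is complete at the end of §4. Section 5 is a supplement that recovers the weighted estimate, smoothness and asymptotic expansion of the wave obtained in [RW].

## 2. Reduction to a polynomial equation

We use two facts about holomorphic functions.

- They are exactly the functions $2i\mathbf Pu=Hu+iu$ with $u\in L^2$ real. In particular, a holomorphic function vanishes if its real part or its imaginary part does.
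- Multiplication by a bounded holomorphic function preserves holomorphy, since Fourier supports add. By the geometric series, so does division by $z=1+W'$ when $W'$ is holomorphic and $\sup|W'|<1$.

Write $B(U)=U|D|U-\frac12|D|(U^2)$.

**Lemma 1.** *Let $W,Q\in H^2$ be holomorphic with $\sup|W'|<1$, and put $U=\operatorname{Im}W$. Then $(W,Q)$ is a solitary wave with velocity $c$ if and only if*

$$
\operatorname{Im}Q=-cU-\tfrac\gamma2U^2 \tag{4}
$$

*and*

$$
\big(c+\gamma U+\gamma B(U)\big)^2=(c^2-2gU)\big((1+|D|U)^2+U'^2\big). \tag{5}
$$

*Proof.* Substitute $W_t=cW'$ and $Q_t=cQ'$. The definition of $\underline F$ reads

$$
\underline F=2i\mathbf P\Big[\frac{\operatorname{Im}Q'-\frac\gamma2\operatorname{Re}(Wz)}{|z|^2}\Big].
$$

The left side of (1), divided by $z$, is holomorphic. Its imaginary part, multiplied by $|z|^2$, is

$$
\operatorname{Im}Q'-\tfrac\gamma2\operatorname{Re}(Wz)+cU'+\tfrac\gamma2\operatorname{Re}(W\bar z)
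=\big(\operatorname{Im}Q+cU+\tfrac\gamma2U^2\big)',
$$

because $z-\bar z=2iU'$. Since $U$ and $Q$ vanish at infinity, (1) is equivalent to (4).

Now assume (1) and (4), and put $R=Q'/z$. By (1), $c+\underline F=(c-\frac{i\gamma}2W)/z$. So the left side of (2) is the holomorphic function

$$
\big(c-\tfrac{i\gamma}2W\big)R-igW+i\gamma Q+\mathbf P\big[|R|^2+\gamma\operatorname{Im}(W\bar R)\big].
$$

We have $\operatorname{Re}\mathbf Pu=u/2$ for real $u$, and $\operatorname{Im}(WR)+\operatorname{Im}(W\bar R)=2U\operatorname{Re}R$. Hence its real part is

$$
(c+\gamma U)\operatorname{Re}R+\tfrac12|R|^2+gU-\gamma\operatorname{Im}Q
=\tfrac12\big(|R+c+\gamma U|^2-c^2+2gU\big),
$$

where the equality uses (4). Thus (2) is equivalent to

$$
|Q'+(c+\gamma U)z|^2=(c^2-2gU)|z|^2 .
$$

Finally, $z=1+|D|U+iU'$ and $Q'=(|D|+i\partial)\operatorname{Im}Q$. So (4) gives $Q'+(c+\gamma U)z=c+\gamma U+\gamma B(U)$, and the last display is (5). ∎

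Under the scaling (3) we have $U'=\varepsilon^2\varphi'$, $|D|U=\varepsilon^2|D|\varphi$ and $c\gamma/g=-(1+\varepsilon)$. Dividing (5) by $c^2$ turns it into $\Phi(\varepsilon,\varphi)=0$, where

$$
2\varepsilon^2\,\Phi(\varepsilon,\varphi):=(1-2\varepsilon\varphi)\big((1+\varepsilon^2|D|\varphi)^2+\varepsilon^4\varphi'^2\big)-\big(1-(1+\varepsilon)(\varepsilon\varphi+\varepsilon^3B(\varphi))\big)^2.
\tag{6}
$$

Modulo $\varepsilon^3$, the right side equals

$$
\big(1-2\varepsilon\varphi+2\varepsilon^2|D|\varphi\big)-\big(1-2\varepsilon\varphi-2\varepsilon^2\varphi+\varepsilon^2\varphi^2\big).
$$

The terms of order $1$ and $\varepsilon$ cancel. Therefore $\Phi$ is a polynomial in $\varepsilon,\varphi,\varphi',|D|\varphi,|D|(\varphi^2)$ with no term independent of $\varphi$, and

$$
\Phi(0,\varphi)=(1+|D|)\varphi-\tfrac12\varphi^2 .
$$

From now on profiles and their perturbations are real-valued. Since $H^1$ and $H^2$ are Banach algebras, $\Phi:\mathbb R\times H^2\to H^1$ is a continuous polynomial map, and hence smooth. It commutes with translations. It also commutes with the reflection $x\mapsto-x$, because $\varphi'$ enters only through its square.

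## 3. The kernel of the linearization

The function $4/(x-i)=x\rho+i\rho$ is holomorphic, so $|D|\rho=(x\rho)'=\frac12\rho^2-\rho$. This says that $\Phi(0,\rho)=0$. The linearization at this point is $D_\varphi\Phi(0,\rho)=L=1+|D|-\rho$.

**Lemma 2.** *The kernel of $L$ in $H^2$ is spanned by $\rho'$.*

*Proof.* Differentiating $\Phi(0,\rho)=0$ in $x$ gives $L\rho'=0$.

Suppose $Lv=0$, and put $f=\rho v=(1+|D|)v$. Then $(1+x^2)f=4v\in L^2$. So the Fourier transform $h=\hat f=(1+|\xi|)\hat v$ lies in $H^2(\mathbb R;\mathbb C)$ and satisfies

$$
h-h''=\frac{4h}{1+|\xi|}.
$$

This is a linear ordinary differential equation on $\mathbb R$ with continuous coefficients and no first-order term. The Wronskian $h_1h_2'-h_1'h_2$ of two $H^2$ solutions is constant and integrable, hence zero. So any two such solutions are linearly dependent. As $v\mapsto h$ is injective, the kernel is one-dimensional. ∎

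## 4. Proof of the Theorem

Define a smooth map $G:\mathbb R\times H^2\to H^1$ by

$$
G(\varepsilon,\varphi)=\Phi(\varepsilon,\varphi)+\langle\varphi,\rho'\rangle\rho'.
$$

Since $\rho$ is even and $\rho'$ is odd, $G(0,\rho)=0$ and $G(\varepsilon,\cdot)$ commutes with reflection.

**Solving $G=0$.** The derivative $A=D_\varphi G(0,\rho)$ is

$$
Av=(1+|D|)v-\rho v+\langle v,\rho'\rangle\rho'.
$$

The first term is an isomorphism $H^2\to H^1$. The second is compact by Rellich's theorem, since $\rho$ and $\rho'$ vanish at infinity. The third has rank one.

Suppose $Av=0$. Multiply by $\rho'$ and integrate. Since $\int\rho'Lv=\int vL\rho'=0$, we get $\langle v,\rho'\rangle=0$. Then $Lv=0$, so $v=0$ by Lemma 2. By the Fredholm alternative, $A$ is an isomorphism.

The implicit function theorem now gives $\delta\in(0,\|\rho\|)$ and $\varepsilon_1,C>0$ with the following property. For $|\varepsilon|<\varepsilon_1$, the map $G(\varepsilon,\cdot)$ has exactly one zero $\varphi_\varepsilon$ in the ball $\|\varphi-\rho\|<\delta$, and $\|\varphi_\varepsilon-\rho\|\le C|\varepsilon|<\delta$. In particular $\varphi_\varepsilon\neq0$.

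**Existence and symmetry.** The reflection of $\varphi_\varepsilon$ is a zero of $G(\varepsilon,\cdot)$ in the same ball, so $\varphi_\varepsilon$ is even. Hence $\langle\varphi_\varepsilon,\rho'\rangle=0$, and therefore $\Phi(\varepsilon,\varphi_\varepsilon)=0$.

**Uniqueness.** Suppose that $\Phi(\varepsilon,\varphi)=0$ and that the smooth function

$$
d(s)=\|\varphi-\rho(\cdot-s)\|^2=\|\varphi\|^2+\|\rho\|^2-2\langle\varphi,\rho(\cdot-s)\rangle
$$

takes a value below $\delta^2$. As $|s|\to\infty$ it tends to $\|\varphi\|^2+\|\rho\|^2>\delta^2$, so it attains its minimum. Translate $\varphi$ so that the minimum is at $s=0$. Then $\|\varphi-\rho\|<\delta$ and $2\langle\varphi,\rho'\rangle=d'(0)=0$. So $G(\varepsilon,\varphi)=0$, and $\varphi=\varphi_\varepsilon$.

**Return to $(W,Q)$.** A profile within $\delta$ of a translate of $\rho$ has $\|\varphi\|\le2\|\rho\|$. After decreasing $\varepsilon_1$, Sobolev's inequality shows that the holomorphic function $W$ determined by (3) satisfies

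$$
\sup|W'|=\varepsilon^2\sup\big||D|\varphi+i\varphi'\big|<1 .
$$

So Lemma 1 applies. Solitary waves with such profiles correspond exactly, through (3) and (4), to such solutions of $\Phi(\varepsilon,\varphi)=0$. This gives the existence in part 1 and the uniqueness in part 2.

For the profile $\varphi_\varepsilon$, the functions $\operatorname{Im}W$ and $\operatorname{Im}Q$ are even by (3) and (4). Their Hilbert transforms $\operatorname{Re}W$ and $\operatorname{Re}Q$ are therefore odd. ∎

## 5. Supplement: weights, smoothness and decay

This section is not needed for the Theorem. It shows that the same setup gives the further properties of the wave obtained in [RW, §4 and Theorems 1.3, 5.1]. We do not treat the results of [RW] on regularity of general solutions or on continuation to other velocities.

**Proposition.** *After decreasing $\varepsilon_1$ and increasing $C$, the following hold for $0<\varepsilon<\varepsilon_1$.*

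- *(a) $\|x(\varphi_\varepsilon-\rho)\|\le C\varepsilon$.*
- *(b) $(1+|x|)\varphi_\varepsilon^{(j)}\in L^2$ for every $j\ge0$.*
- *(c) For every $N\ge1$ there are real numbers $a_1,\dots,a_N$ such that $\varphi_\varepsilon=\sum_{k=1}^Na_k\rho^k+r$, with $(1+|x|)^{2N+1}r^{(j)}\in L^2$ for every $j\ge0$.*

*Proof.* (a) For $k=1,2$, let $X^k=\{f\in H^k:xf\in H^k\}$. These are Banach algebras. Differentiating symbols gives

$$
[x,\partial]=-1,\qquad [x,|D|]=-H,\qquad [x,(1+|D|)^{-1}]=H(1+|D|)^{-2}.
$$

So $G:\mathbb R\times X^2\to X^1$ is smooth and $1+|D|:X^2\to X^1$ is an isomorphism. Multiplication by $\rho$ is still compact, since it commutes with $x$, and $A$ is still injective.

The implicit function theorem therefore applies in $X^2$ as well. By uniqueness in $H^2$, it produces the same functions $\varphi_\varepsilon$. This proves (a). It also shows that $D_\varphi G(\varepsilon,\varphi_\varepsilon):X^2\to X^1$ is invertible for small $\varepsilon$.

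(b) We use translation as a parameter, in the manner of Angenent [An]. The translates $\varphi_\varepsilon(\cdot+s)$ depend continuously on $s$ in $X^2$ and satisfy

$$
G\big(\varepsilon,\varphi_\varepsilon(\cdot+s)\big)=\langle\varphi_\varepsilon,\rho'(\cdot-s)\rangle\,\rho'.
$$

The right side is smooth in $s$, and $G(\varepsilon,\cdot)$ is a local diffeomorphism at $\varphi_\varepsilon$. So $s\mapsto\varphi_\varepsilon(\cdot+s)\in X^2$ is smooth near $0$. Hence every derivative of $\varphi_\varepsilon$ lies in $X^2$.

(c) For $n\ge1$, let $E_n$ be the space of real even functions $p(\rho)+r$, where $p$ is a polynomial with $p(0)=0$ and $(1+|x|)^nr^{(j)}\in L^2$ for all $j$. We need two properties of these spaces.

*First, $|D|$ and $(1+|D|)^{-1}$ preserve $E_n$.* By residues, $\widehat{\rho^k}$ is $e^{-|\xi|}$ times a polynomial in $|\xi|$ of degree exactly $k-1$. It follows that a real even $f\in L^2$ lies in $E_n$ if and only if, on the open half-line,

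$$
(1+\xi)^j\,\partial_\xi^m\hat f\in L^2(0,\infty)\qquad\text{for all }j\ge0,\ 0\le m\le n.
\tag{7}
$$

Necessity is Plancherel's theorem. For sufficiency, choose $p$ so that the Fourier transform of $r=f-p(\rho)$ has vanishing one-sided derivatives of orders $0,\dots,n-1$ at the origin. Then $\hat r$ satisfies the same weighted bounds on the whole line, and Plancherel's theorem applies again. Condition (7) is preserved by multiplication by $\xi$ or by $(1+\xi)^{-1}$.

*Second, if $f_1,f_2\in E_n$, then $f_1f_2$ and $f_1'f_2'$ lie in $E_{n+1}$.* The products of the polynomial parts are again polynomials in $\rho$ without constant term, because $\rho'^2=\rho^3-\frac14\rho^4$. In every other term, a remainder or its derivative is multiplied by a function that is $O((1+|x|)^{-1})$ together with all its derivatives.

By (6), the part of $\Phi(\varepsilon,\varphi)$ that is linear in $\varphi$ is exactly $(1+|D|)\varphi$. If $\varphi_\varepsilon\in E_n$, the two properties put all the nonlinear terms in $E_{n+1}$. Applying $(1+|D|)^{-1}$ gives $\varphi_\varepsilon\in E_{n+1}$. Since $\varphi_\varepsilon\in E_1$ by (b), it lies in every $E_n$. Take $n=2N+1$ and absorb the powers $\rho^k$ with $k>N$ into $r$. ∎
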